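\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\NP}{\mathsf{NP}}

\begin{document}
\title{Max-size popular matchings by counting votes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A matching in a graph with strict preference lists is \emph{popular} if no other matching beats it in a majority vote of the vertices. Kavitha proved in 2018 that finding a max-size popular matching in a roommates instance is $\NP$-hard, even if the instance has a stable matching. We give a short proof of this theorem that works directly from the definition of popularity. From a 3CNF formula we build an instance that always has a stable matching, and that has a popular perfect matching exactly when the formula is satisfiable.

The same construction gives short proofs of two later results: the $\NP$-hardness of deciding whether a roommates instance has a dominant matching, and of deciding whether it has a popular matching at all.
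\end{abstract}

\section{Introduction}
\label{intro}
Let $G=(V,E)$ be a graph in which every vertex orders its neighbors strictly and prefers any neighbor to being unmatched. We do not assume that $G$ is bipartite; this is the \emph{roommates} setting. An edge \emph{blocks} a matching if each of its endpoints would rather have the other endpoint than its current assignment. A matching is \emph{stable} if no edge blocks it.

G\"ardenfors~\cite{Gar75} proposed to compare matchings by a vote. When a matching $M$ is replaced by a matching $N$, say that a vertex \emph{gains} if its assignment improves and \emph{loses} if its assignment gets worse. Write $\Delta(N,M)$ for the number of vertices that gain minus the number that lose.

\begin{definition}
A matching $M$ is \emph{popular} if no matching $N$ has $\Delta(N,M)>0$.
\end{definition}

A popular matching is maximal, since adding an edge makes two vertices gain and none lose. A stable matching $S$ is popular: if $v$ gains when $S$ is replaced by $N$, then its partner in $N$ loses, as otherwise their edge would block $S$. A popular matching can be larger than every stable one, and in bipartite graphs a largest one can be found efficiently~\cite{HK13,Kav14}. Our subject is Kavitha's hardness theorem for general graphs.

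\begin{theorem}[\cite{Kav18}]
\label{thm:main}
It is $\NP$-hard to compute a max-size popular matching in a roommates instance with strict preference lists. This remains true for instances that have a stable matching.
\end{theorem}

We give a simpler proof, whose only outside ingredient is the $\NP$-hardness of 3SAT~\cite{GJ79}. It also covers two questions that were left open in~\cite{Kav18} and were then settled by more elaborate reductions. A popular matching $M$ is \emph{dominant}~\cite{CK16} if $\Delta(N,M)<0$ for every matching $N$ with $|N|>|M|$.

\begin{theorem}[\cite{FKPZ19,GMSZ21,Kav18b}]
\label{thm:ext}
For roommates instances with strict preference lists, it is $\NP$-hard to decide
\begin{enumerate}
\item whether a dominant matching exists, even if a stable matching exists;
\item whether a popular matching exists.
\end{enumerate}
\end{theorem}

\subsection{Background and related results}
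Theorem~\ref{thm:main} is Theorem~1 of~\cite{Kav18}; see also~\cite{BK19}. The proof in~\cite{Kav18} is the simplest earlier one that we know, and the closest to ours. It reduces from vertex cover, using a four-vertex gadget for each vertex and a two-vertex gadget for each edge. A case analysis shows that a popular matching puts each vertex gadget into one of two states, and the size of the matching is computed from these states. In the other direction, popularity is certified by a solution to the dual of a matching LP with odd-set constraints.

Proofs of Theorem~\ref{thm:ext} also imply that the max-size problem is hard. Gupta, Misra, Saurabh and Zehavi~\cite{GMSZ21} prove part~2 by adding two kinds of selector gadgets to the whole construction of~\cite{Kav18}. They verify popularity through the characterization by alternating paths and cycles in~\cite{HK13}. Kavitha~\cite{Kav18b} and Faenza, Kavitha, Powers and Zhang~\cite{FKPZ19} prove both parts using four levels of gadgets and LP duality. Cseh, Faenza, Kavitha and Powers~\cite{CFKP22} give a shorter proof of both parts. It passes through the hardness of deciding whether a bipartite instance has a matching that is both stable and dominant.

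\subsection{Techniques}
We take three copies of Kavitha's four-vertex gadget, one for each literal of a clause, and let them share two of their vertices. We then ask for a popular matching that is \emph{perfect}. Perfectness forces each clause to select a literal, and the three selections are handled by one argument. Thus we need no classification of all popular matchings, no second gadget state, and no calculation of sizes.

The LP certificate is replaced by a count. Our matching gives every vertex its top choice, apart from four vertices per clause. If one of these four gains by leaving the other three, then two vertices elsewhere lose, so its net effect is that of a vertex that loses. Any change among the four makes at least two of them leave, and these two cancel whatever the other two gain.

Several ingredients are borrowed. The four-vertex gadget, the way it is joined to a two-vertex gadget, and the two exchanges in Lemma~\ref{lem:structure} are from~\cite{Kav18}. The device of two vertices that rank a list of options in opposite orders occurs in the bipartite reduction of~\cite{Kav18}, and with three options in the level~3 gadget of~\cite{Kav18b}. Our clause gadget is the latter gadget with three more edges and different outside connections. The cyclic triangles in Section~\ref{sec:ext} serve the same purpose as those in~\cite{GMSZ21}. Our contribution is the merged gadget and the counting argument.

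\medskip

\noindent\emph{Organization of the paper.}
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:ext} derives Theorem~\ref{thm:ext} from it.

\section{Max-size popular matchings in roommates instances}
\label{sec:main}
Let $\psi$ be a 3CNF formula. The instance $G$ has the following vertices (see Fig.~\ref{fig:gadget}):
\begin{itemize}
\item for each variable $x$, two vertices named after the literals $x$ and $\neg x$;
\item for each clause $\ell_1\vee\ell_2\vee\ell_3$, a gadget on eight new vertices $a_1,b_1,a_2,b_2,a_3,b_3,c,d$.
\end{itemize}
We leave the clause out of the vertex names. The preference lists in its gadget are, for $i=1,2,3$,
\begin{align*}
a_i&\colon\ b_i\succ c\succ d, &
c&\colon\ a_1\succ b_1\succ a_2\succ b_2\succ a_3\succ b_3,\\
b_i&\colon\ a_i\succ \ell_i\succ c, &
d&\colon\ a_3\succ a_2\succ a_1.
\end{align*}
A literal ranks its negation first, followed in any order by the $b$-vertices that list it.

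\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
 v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm},
 lit/.style={rectangle,rounded corners,draw,fill=white,inner sep=2pt,minimum size=5.5mm}]
\node[v] (d) at (0,0) {$d$};
\node[v] (c) at (6,0) {$c$};
\node[v] (a1) at (2,2.2) {$a_1$};
\node[v] (b1) at (4,2.2) {$b_1$};
\node[v] (a2) at (2,0) {$a_2$};
\node[v] (b2) at (3.4,0.7) {$b_2$};
\node[v] (a3) at (2,-1.6) {$a_3$};
\node[v] (b3) at (4,-1.6) {$b_3$};
\node[lit] (l1) at (7.6,2.2) {$\ell_1$};
\node[lit] (l2) at (7.6,0.7) {$\ell_2$};
\node[lit] (l3) at (7.6,-1.6) {$\ell_3$};
\node[lit] (n1) at (9.4,2.2) {$\neg\ell_1$};
\node[lit] (n2) at (9.4,0.7) {$\neg\ell_2$};
\node[lit] (n3) at (9.4,-1.6) {$\neg\ell_3$};
\foreach \i in {1,2,3}{
  \draw (d)--(a\i) (a\i)--(b\i) (a\i)--(c) (b\i)--(c);
  \draw[dashed] (b\i)--(l\i);
  \draw[line width=2pt] (l\i)--(n\i);
}
\draw[line width=2pt] (d)--(a1) (b1)--(c) (a2)--(b2) (a3)--(b3);
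\end{tikzpicture}
\caption{The gadget of the clause $\ell_1\vee\ell_2\vee\ell_3$ and the vertices of its variables. Links are dashed. The bold matching selects $\ell_1$.}
\label{fig:gadget}
\end{figure}

We call the edges $(b_i,\ell_i)$ \emph{links}. We call the edges $(a_i,b_i)$ and $(x,\neg x)$ \emph{top pairs}, because their endpoints rank each other first. The top pairs form a matching $S$. Every edge of $G$ has an endpoint to which $S$ gives its top choice, so $S$ is stable.

To \emph{insert} some disjoint edges into a matching means to delete the matching edges that touch them and then add them.

\begin{lemma}
\label{lem:structure}
Every popular matching $M$ in $G$ has the following properties.
\begin{enumerate}
\item $M$ contains no link, and it contains every edge $(x,\neg x)$.
\item If $M$ is perfect, then each clause has an index $t$ with $(a_t,d),(b_t,c)\in M$; we say that the clause \emph{selects} $\ell_t$. No two selected literals are negations of each other.
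\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $(b_i,\ell_i)\in M$, and insert the top pairs $(a_i,b_i)$ and $(\ell_i,\neg\ell_i)$. Their four endpoints gain, while only the former partners of $a_i$ and $\neg\ell_i$ can lose. This contradicts popularity. So $M$ has no link, and by maximality it contains every edge $(x,\neg x)$.

Now let $M$ be perfect. In each gadget, $d$ is matched to some $a_t$, and then $c$ is the only partner left for $b_t$. Suppose that one clause selects $x$, by the edges $(a,d),(b,c)$, and another selects $\neg x$, by the edges $(a',d'),(b',c')$. Insert
\[
(a,c),\quad (b,x),\quad (a',c'),\quad (b',\neg x).
\]
The six vertices $a,b,c,a',b',c'$ gain, and only the four vertices $d,d',x,\neg x$ lose. This again contradicts popularity. \qed
\end{proof}

\begin{theorem}
\label{thm:reduction}
The formula $\psi$ is satisfiable if and only if $G$ has a popular perfect matching.
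\end{theorem}
\begin{proof}
Fix a satisfying assignment, and choose a true literal $\ell_t$ in each clause. Obtain a perfect matching $M$ from $S$ by replacing $(a_t,b_t)$ with $(a_t,d)$ and $(b_t,c)$ in each gadget. Call $\{a_t,b_t,c,d\}$ the \emph{core} of the clause. No edge joins two different cores, and every vertex outside the cores lies in a top pair that belongs to $M$.

Let $M$ be replaced by an arbitrary matching $N$. We claim:
\begin{itemize}
\item[$(\ast)$] For each top pair $P\in M$, at most one core vertex gains by being matched in $N$ to a vertex of $P$.
\end{itemize}
If $P=(x,\neg x)$, this holds because only the true literal in $P$ can have a neighbor in a core. If $P=(a_i,b_i)$ with $i\ne t$, then the only core vertices adjacent to $P$ are $c$ and $d$. The vertex $c$ can gain in $P$ only if $i<t$, and $d$ can gain in $P$ only if $i>t$. This proves $(\ast)$.

Give each vertex the score $+1$ if it gains, $-1$ if it loses, and $0$ otherwise. The scores sum to $\Delta(N,M)$. Say that a core vertex \emph{leaves} if $N$ does not match it within its core; this includes being unmatched. A vertex $v$ that leaves either loses or gains. If it gains, then its new partner lies in a top pair $P\in M$, and both vertices of $P$ lose. In this case, transfer their two scores of $-1$ to $v$. By $(\ast)$, no pair is used twice. After all transfers, every vertex that leaves has score $-1$, and no vertex outside the cores has a positive score.

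Now consider a core. If $N$ has two edges inside it, these are the two edges of $M$, because $a_t$ is the only neighbor of $d$ in the core. Then all four scores are $0$. Otherwise at least two of the four vertices leave, and the four scores sum to at most $-1-1+1+1=0$. Hence $\Delta(N,M)\le 0$, and $M$ is popular.

\smallskip

Conversely, let $G$ have a popular perfect matching. By Lemma~\ref{lem:structure}, every clause selects one of its literals, and some assignment makes all the selected literals true. This assignment satisfies $\psi$. \qed
\end{proof}

The instance $G$ can be built in polynomial time. It has the stable matching $S$, so it has a max-size popular matching. By Theorem~\ref{thm:reduction}, such a matching is perfect exactly when $\psi$ is satisfiable. This proves Theorem~\ref{thm:main}.

\section{Dominant matchings and the existence of popular matchings}
\label{sec:ext}
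We keep the instance $G$ of Section~\ref{sec:main}. Each part of Theorem~\ref{thm:ext} needs one more lemma.

\begin{lemma}
\label{lem:dominant}
A matching in $G$ is dominant if and only if it is popular and perfect.
\end{lemma}
\begin{proof}
A popular perfect matching is dominant, since no matching is larger. Let $M$ be popular but not perfect. By Lemma~\ref{lem:structure}, $M$ has no link and leaves a vertex unmatched in the gadget of some clause $C$. Let $M_C$ be the part of $M$ in this gadget.

Apply Theorem~\ref{thm:reduction} and Lemma~\ref{lem:structure} to the satisfiable formula that consists of $C$ alone. Its instance has a popular matching made of the edges $(x,\neg x)$ and a perfect matching $T$ of the gadget. Therefore $\Delta(M_C,T)\le 0$. Replacing $M_C$ by $T$ in $M$ gives a larger matching $N$ with $\Delta(N,M)=-\Delta(M_C,T)\ge0$, so $M$ is not dominant. \qed
\end{proof}

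Next, form an instance $G^+$ by adding two vertices $e,f$ to each clause gadget. The new and changed lists are
\[
d\colon\ a_3\succ a_2\succ a_1\succ e\succ f,\qquad\quad
e\colon\ f\succ d,\qquad\quad
f\colon\ d\succ e.
\]
In the cyclic order $(d,e,f)$, each vertex prefers its successor to its predecessor.

\begin{lemma}
\label{lem:existence}
$G^+$ has a popular matching if and only if $G$ has a popular perfect matching.
\end{lemma}
\begin{proof}
For a matching $N$ in $G^+$, let $N_0$ denote the set of its edges that lie in $G$.

Let $M$ be popular in $G^+$. Then $M_0$ is popular in $G$, provided that every $d$ is matched within $G$: a matching that beats $M_0$ would, together with $M\setminus M_0$, beat $M$. Suppose that some $d$ is not matched within $G$. By maximality, $M$ contains an edge of the triangle $d,e,f$, and the third vertex is unmatched. Inserting the edge between this vertex and its predecessor makes two vertices gain and one lose, a contradiction.

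So $M_0$ is popular in $G$ and matches each $d$ to some $a_t$. By Lemma~\ref{lem:structure}, it has no link and matches all literals. The vertex $b_t$ is matched, since otherwise inserting $(a_t,b_t)$ would make two vertices gain and one lose. Its partner must be $c$. By maximality, $M_0$ also contains $(a_i,b_i)$ for $i\ne t$. Thus $M_0$ is perfect.

\smallskip

Conversely, extend a popular perfect matching $M_0$ of $G$ to a matching $M$ of $G^+$ by adding all the edges $(e,f)$. Let $M$ be replaced by any matching $N$ of $G^+$. Each vertex of $G$ gains or loses exactly as it does when $M_0$ is replaced by $N_0$, because a vertex $d$ that $N$ matches to $e$ or $f$ loses in both cases. A vertex $e$ cannot gain. A vertex $f$ gains only if $(d,f)\in N$, and then $e$ loses. Hence $\Delta(N,M)\le\Delta(N_0,M_0)\le 0$. \qed
\end{proof}

Together with Theorem~\ref{thm:reduction}, Lemmas~\ref{lem:dominant} and~\ref{lem:existence} give parts~1 and~2 of Theorem~\ref{thm:ext}, respectively.

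\end{document}
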